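# The Andreev–Vinberg–Élashvili criterion in prime characteristic, and reducible exceptional modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be the Lie algebra of a simply connected simple algebraic group in characteristic $p>0$. A $\mathfrak g$-module is *exceptional* if every vector is killed by a noncentral element. The irreducible restricted exceptional modules are known; we treat modules that need not be irreducible or semisimple. For non-special $p$, we prove that a restricted exceptional module has Dynkin index at most that of the adjoint module, with five exceptions. We also find the optimal dimension bounds, determine the composition factors of restricted exceptional modules for $G_2,F_4,E_6,E_7,E_8$ in every characteristic, and show that exceptional modules are restricted when $p\ge7$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$, and let $G$ be a simply connected simple algebraic group over $k$. Write $\mathfrak g$ for its Lie algebra, $\mathfrak z$ for the centre of $\mathfrak g$, and $\mathfrak t$ for the Lie algebra of a maximal torus. Let $R$ be the root system, $\theta$ the highest root and $h^\vee$ the dual Coxeter number. We use Chevalley elements $e_\alpha,h_\alpha$ and Bourbaki's numbering.

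The prime $p$ is *special* if $p=2$ and $G$ has type $B_\ell$, $C_\ell$ (including $C_1=A_1$) or $F_4$, or if $p=3$ and $G=G_2$.

All modules are finite-dimensional. Following Guerreiro [Gu], a $\mathfrak g$-module $V$ is **exceptional** if the stabilizer $\mathfrak g_v=\{x\in\mathfrak g: xv=0\}$ is not contained in $\mathfrak z$ for any $v\in V$.

The simple restricted $\mathfrak g$-modules are the simple $G$-modules $L(\lambda)$ with $\lambda$ restricted. The Dynkin index of such a module $L$ is the integer
$$j(L)=\tfrac12\sum_\mu \dim L_\mu\,\langle\mu,\theta^\vee\rangle^2 .$$
For a restricted module $V$, let $j(V)$ be the sum of the indices of its $\mathfrak g$-composition factors. Let $d(V)$ be the sum of the dimensions of the nontrivial ones. For non-special $p$ we have $j(\mathfrak g)=2h^\vee$.

### Previous results

In characteristic $0$, Andreev, Vinberg and Élashvili [AVE] proved that the generic stabilizer is zero if $j(V)>2h^\vee$. Élashvili [E] then listed all modules with nonzero generic stabilizer. The proof in [AVE] uses trace forms and does not carry over to characteristic $p$.

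For non-special $p$, Guerreiro [Gu] proved the necessary condition $\frac12\dim h_\theta V\le|R|$. She deduced the classification of irreducible exceptional modules for the exceptional types.

Garibaldi and Guralnick [GG2, GG3] completed the irreducible case for all types and characteristics. Guralnick and Lawther [GL] did the same for stabilizers in the group.

For reducible modules, the best general result I know is [GG1, Theorem A]. It says that, for non-special $p$, a $G$-module is not exceptional if it has a subquotient $X$ with $X^{\mathfrak g}=0$ and $\dim X>b(G)$. The numbers $b(G)$ are recalled in Theorem C. Some dimension bounds for special $p$ are given in [GG3].

### New results

Call the following simple modules, and their images under graph automorphisms, **sporadic**. They come from [GG2].

| $G$ | $A_7$ | $A_8$ | $D_8$ | $C_4$ | $C_2$ |
|---|---|---|---|---|---|
| $p$ | 2 | 3 | 2 | 3 | 5 |
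| highest weight | $\omega_4$ | $\omega_3$ | $\omega_8$ | $\omega_3$ | $\omega_1+\omega_2$ |
| dimension | 70 | 84 | 128 | 40 | 12 |
| $j,\ 2h^\vee$ | 20, 16 | 21, 18 | 32, 28 | 13, 10 | 11, 6 |

**Theorem A.** *Let $p$ be non-special and let $V$ be a restricted exceptional $\mathfrak g$-module. Then*
$$j(V)\le 2h^\vee,$$
*unless $V$ has exactly one nontrivial composition factor and that factor is sporadic. Every restricted module of the latter kind is exceptional.*

The bound is attained by $V=\mathfrak g$. Since $\frac12\dim h_\theta V\le j(V)$, it replaces Guerreiro's $|R|$, which is quadratic in the rank, by a bound linear in the rank.

The **minimal modules** are $L(\omega_1)$ for $G_2$, $L(\omega_4)$ for $F_4$, $L(\omega_1)$ and $L(\omega_6)$ for $E_6$, and $L(\omega_7)$ for $E_7$. There are none for $E_8$. Put $c=3$ for $E_6$ and $c=2$ otherwise.

**Theorem B.** *Let $G$ be of exceptional type and let $V$ be any restricted $\mathfrak g$-module.*

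1. *Let $p$ be non-special and exclude case 3. Then $V$ is exceptional if and only if its nontrivial composition factors are either one copy of $\mathfrak g/\mathfrak z$, or at most $c$ minimal modules.*
2. *Let $p$ be special, let $M$ be the minimal module, and let $\mathfrak n$ be the ideal generated by the short root spaces. Then $V$ is exceptional if and only if one of the following holds:*
   - *its nontrivial composition factors are two copies of $M$;*
   - *all its composition factors, apart from at most one copy of $M$, are killed by $\mathfrak n$.*
3. *Let $G=G_2$ and $p=2$, and suppose the nontrivial composition factors are exactly three minimal modules. Then $V$ is exceptional if it is semisimple, but not in general.*

**Theorem C.** *Let $p$ be non-special. The maximum of $d(V)$ over all restricted exceptional modules $V$ is as follows.*

| $G$ | maximum of $d(V)$ | $b(G)$ in [GG1] |
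|---|---|---|
| $A_\ell$, $\ell\ge4$ | $2\ell^2+\ell-1$ | $\frac94(\ell+1)^2$; $2\ell^2+4\ell$ if $p=2$ |
| $B_\ell$, $\ell\ge3$ | $4\ell^2-1$ | $8\ell^2$ |
| $C_\ell$, $\ell\ge3$ | $4\ell^2-2\ell$ | $6\ell^2$ |
| $D_\ell$, $\ell\ge4$ | $4\ell^2-4\ell$; $4\ell^2-6\ell$ if $p=2$ | $2(2\ell-1)^2$; $4\ell^2$ if $p=2$ |
| $G_2$ | 14; 18 if $p=2$ | 48 |
| $F_4$ | 52 | 240 |
| $E_6$ | 81 | 360 |
| $E_7$ | 133; 132 if $p=2$ | 630 |
| $E_8$ | 248 | 1200 |

The last two columns are directly comparable for modules without trivial composition factors. (The theorem in [GG1] also counts the trivial factors of $X$, and allows any isogeny type.)

**Theorem D.** *If $p\ge7$, every exceptional $\mathfrak g$-module is restricted. Thus for $p\ge7$, Theorems A–C apply to all finite-dimensional $\mathfrak g$-modules.*

Two questions are left open. For classical $G$, I do not list which modules with $j(V)\le2h^\vee$ are exceptional. In Theorem B(3), I do not determine which nonsplit extensions are exceptional.

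## 2. Quoted results

**(F1)** The centre $\mathfrak z$ is a toral subalgebra. For non-special $p$, every proper ideal of $\mathfrak g$ is central. For $G_2$ and $F_4$ with $p$ special, $\mathfrak n$ is the only nonzero proper ideal. It is spanned by the $e_\beta$ and $h_\beta$ with $\beta$ short, and $M$ is faithful. See [Ho, GG3].

**(F2)** There are finitely many classes of nilpotent elements, and finitely many classes of toral elements ($x^{[p]}=x$). A restricted subalgebra containing no $x\ne0$ with $x^{[p]}=0$ is toral, and is spanned by toral elements. See [HS] and [Gu, Chapter 2].

**(F3)** Let $p$ be non-special and let $L$ be a simple restricted exceptional module. Then $\dim L\le\dim G$ or $L$ is sporadic. Let $\bar G$ be the image of $G$ in $GL(L)$. In the five sporadic cases, the generic stabilizer in $\operatorname{Lie}\bar G$ is toral of dimension $3,2,4,2,1$ respectively [GG2, Theorem A and Table 1].

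**(F4)** For non-special $p$, the nontrivial simple restricted modules of dimension at most $\dim G$ are $\mathfrak g/\mathfrak z$ and the following **small modules**, up to graph automorphisms [L]. Here $E$ is the natural module.

| $G$ | $2h^\vee$ | small modules, with their indices |
|---|---|---|
| $SL_n$ | $2n$ | $E$: $1$; $\Lambda^2E$ ($n\ge4$): $n-2$; $S^2E$ ($n\ge3$, $p\ne2$): $n+2$; $\Lambda^3E$ ($n=6,7,8$): $6,10,15$ |
| $Sp_n$, $n\ge4$ | $n+2$ | $E$: $1$; $L(\omega_2)$: $n-2$; $L(\omega_3)$ ($n=6$): $5$ |
| $Spin_N$, $N\ge7$ | $2N-4$ | $E$: $2$; (half-)spin modules $S$ ($N\le14$): $\frac14\dim S$ |
| $G_2,F_4,E_6,E_7$ | $8,18,24,36$ | minimal modules: $2,6,6,12$ |

**(F5)** Let $G$ be $G_2$ or $F_4$ with $p$ special. On every nontrivial simple restricted module other than $M$ and $\mathfrak g/\mathfrak n$, the generic stabilizer equals the kernel of the action [GG3, Theorem C; L].

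## 3. General lemmas

Let $(V,\rho)$ be restricted, with semisimplification $V^{ss}$. Conjugate $\rho$ by a cocharacter of $GL(V)$ adapted to a composition series. This gives a family of restricted representations $\rho_t$ ($t\in k$) with $\rho_t\cong\rho$ for $t\ne0$ and $\rho_0\cong V^{ss}$.

Subquotients of exceptional modules are exceptional, directly from the definition.

**Lemma 1** (cf. [GG1, §2]). *Let $V$ be restricted.*

1. *If $V$ is not exceptional, its generic stabilizer is $\mathfrak z_0=\mathfrak z\cap\ker\rho$.*
2. *If $V$ is exceptional, so is $V^{ss}$.*
3. *If some $v\in V$ has toral stabilizer, and $W$ is restricted with central kernel, then $V\oplus W$ is not exceptional.*

*Proof.* A toral subalgebra acts diagonalizably on a restricted module, so its generic stabilizer there is its kernel. This proves (3).

For (1), suppose $\mathfrak z'=\mathfrak g_v\subseteq\mathfrak z$. Then $V^{\mathfrak z'}$ is a direct summand containing $v$. By semicontinuity its generic stabilizer is $\mathfrak z'$. So the generic stabilizer on $V$ is central, and hence equals $\mathfrak z_0$.

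Thus $V$ is non-exceptional exactly when $\min_v\dim\mathfrak g_v=\dim\mathfrak z_0$. The subalgebra $\mathfrak z_0$ is the same for all $\rho_t$, so this condition is open in $t$. This proves (2). ∎

Write $\operatorname{rk}(x,V)=\dim xV$. The next lemma combines the orbit count of [Gu, §3.3] with a degeneration that appears for $SL_n$ in [GG1, §4]. It holds for semisimple $G$ as well.

**Lemma 2.** *Let $V$ be a $G$-module such that $\operatorname{rk}(y,V)>\dim y^G$ for every $y\neq0$ with $y^{[p]}=0$. Then $V$ is not exceptional.*

*Proof.* Suppose $V$ is exceptional. By (F2), $V$ is a finite union of sets $G\cdot\ker x$, with $x$ noncentral and $x^{[p]}\in\{0,x\}$. One of these is dense, and for that $x$ we have $\operatorname{rk}(x,V)\le\dim x^G$. By hypothesis, $x$ is toral.

Let $Z\subset k\times\mathfrak g$ be the closure of $\{(a,ax'):a\ne0,\ x'\in x^G\}$. It is irreducible of dimension $\dim x^G+1$ and contains $(0,0)$. Every $(a,y)\in Z$ satisfies
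$$y^{[p]}=a^{p-1}y,\qquad \operatorname{rk}(y,V)\le\operatorname{rk}(x,V).$$
The fibre $a=0$ has dimension $\dim x^G>0$ and is a finite union of nilpotent orbits. So it contains an element $y$ with $\dim y^G=\dim x^G$. This $y$ contradicts the hypothesis. ∎

Say that $V$ has **property (T)** if a generic vector is killed by some noncentral toral element. This property passes to direct summands. By Lemma 1(1), a restricted module with (T) is exceptional. The following partial converse to Lemma 1(2) lets us avoid computing extensions.

**Lemma 3.** *If $V$ is restricted and $V^{ss}$ has (T), then $V$ has (T).*

*Proof.* By (F2), a single noncentral toral class $\mathcal O$ works for generic vectors of $V^{ss}$. For $x\in\mathcal O$, the operator $\rho_t(x)$ is diagonalizable with eigenvalues in $\mathbb F_p$. So its rank is constant on the connected variety $k\times\mathcal O$. Therefore
$$I=\{(t,x,v)\in k\times\mathcal O\times V:\rho_t(x)v=0\}$$
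is a vector bundle over $k\times\mathcal O$, and is irreducible.

The slice $t=0$ of $I$ dominates $V$. Hence $I\to k\times V$ has a nonempty fibre of dimension $\dim I-1-\dim V$. By the fibre dimension theorem this map is dominant. Its image therefore contains a dense open subset of $\{t\}\times V$ for some $t\neq0$. ∎

**Lemma 4.** *Let $L$ be a simple restricted module whose nonzero weights form a set $\Psi$ of roots, each of multiplicity one. Assume either that $L=\mathfrak g/\mathfrak z$ with $p$ non-special, or that $\Psi$ is one Weyl orbit and $L_0\neq0$. Then $G\cdot L_0$ is dense in $L$, and a generic $v\in L_0$ has*
$$\mathfrak g_v=\mathfrak t\oplus\bigoplus_{\alpha\notin\Psi}\mathfrak g_\alpha.$$

*Proof.* We claim that $e_\beta L_0\ne0$ for all $\beta\in\Psi$. In the first case this holds because no root has zero differential. In the second case, failure for one $\beta$ implies failure for all, and then $L_0$ would be a submodule.

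So for generic $v\in L_0$, the vectors $e_\beta v$ ($\beta\in\Psi$) form a basis of $\bigoplus_{\beta\in\Psi}L_\beta$. This gives the stabilizer. It also gives $\mathfrak gv+L_0=L$, which implies density. ∎

**Proposition 5.** *Let $p$ be non-special and $V$ restricted. If the only nontrivial composition factor of $V$ is one copy of $\mathfrak g/\mathfrak z$ or of a sporadic module, then $V$ is exceptional. In every other restricted exceptional module, all nontrivial composition factors are small.*

*Proof.* Let $L$ be $\mathfrak g/\mathfrak z$ or sporadic. We claim that its generic stabilizer is toral and noncentral. For $\mathfrak g/\mathfrak z$ this is Lemma 4.

For sporadic $L$, the map $\mathfrak g\to\operatorname{Lie}\bar G$ has central kernel. Its cokernel has dimension $1,1,1,0,0$ in the five cases. By (F2) and (F3), the generic stabilizer in $\mathfrak g$ is toral and strictly larger than the kernel. It is noncentral by Lemma 1(1).

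So $L$ has (T), and Lemma 3 gives the first assertion. By Lemma 1(3) and (F1), $L\oplus L'$ is not exceptional for any nontrivial simple restricted $L'$. The second assertion now follows from Lemma 1(2), (F3) and (F4). ∎

## 4. Exceptional types

We take stabilizers one summand at a time, as Élashvili did in characteristic $0$.

**Proposition 6.** *Let $p$ be arbitrary, with $(G,p)\ne(G_2,2)$. A direct sum of $c$ minimal modules has (T). A direct sum of $c+1$ minimal modules contains a vector with zero stabilizer.*

*Proof.* **Type $G_2$, $p$ odd.** By Lemma 4, a generic vector of $M$ is conjugate to one that is fixed by the long root subgroup $SL_3$ and has stabilizer $\mathfrak{sl}_3$. Under $SL_3$ we have $M=k^3\oplus(k^3)^*\oplus k$.

A generic vector and covector are killed by a conjugate of $\operatorname{diag}(0,1,-1)$. So $M^2$ has (T). Two generic vectors and two generic covectors have zero stabilizer in $\mathfrak{sl}_3$. This settles $M^3$.

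**Type $F_4$.** By Lemma 4, a generic vector of $M$ is conjugate to one that is fixed by the long root subgroup $Spin_8$ and has stabilizer $\mathfrak{spin}_8$. Under $Spin_8$,
$$M=M_0\oplus E\oplus S^+\oplus S^-.$$
A generic vector of $E$ is conjugate into the span of a hyperbolic pair $e_1,f_1$. This pair is fixed by the derived Levi subgroup $SL_4$, and its stabilizer in $\mathfrak{spin}_8$ is $\mathfrak{sl}_4$. Under $SL_4$, each of $S^\pm$ is $k^4\oplus(k^4)^*$.

Two generic vectors and two generic covectors are killed by a conjugate of $\operatorname{diag}(0,0,1,-1)$. So $M^2$ has (T). In $M^3$, use $e_1,f_1$ in the second and third copies of $E$. Then use a basis of $k^4$ in the four available copies of $k^4$. The resulting stabilizer is zero.

**Type $E_6$.** Up to the graph automorphism, the first summand is the Albert algebra $J$. The identity $1\in J$ is fixed by $F_4$, and $G\cdot k1$ is dense [SV, Chapter 7; GL]. The space $\mathfrak g\cdot1$ contains the 24 off-diagonal weight vectors and the diagonal matrices of trace zero. So the stabilizer of $1$ has dimension at most $52$, and equals $\mathfrak f_4$.

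Each minimal $E_6$-module restricts to $F_4$ as $J$, whose only nontrivial composition factor is one copy of $M$. By the $F_4$ case and Lemma 3, $J^2$ has (T) for $\mathfrak f_4$. By the $F_4$ case and Lemma 1, $J^3$ has zero generic stabilizer in $\mathfrak f_4$.

**Type $E_7$.** Under the derived Levi subgroup $E_6$,
$$M=kv_+\oplus J\oplus J^*\oplus kv_-.$$
The nilradicals of the two opposite parabolic subalgebras map $v=v_++v_-$ isomorphically onto $J$ and $J^*$. Hence $\mathfrak g_v=\mathfrak e_6$, and $G\cdot(kv_++kv_-)$ is dense. Now apply the $E_6$ case to $J\oplus J^*$ and to $(J\oplus J^*)^2$. ∎

### Type $G_2$ with $p=2$

Here $M$ has dimension 6 and carries an invariant symplectic form $b$. Let $u\wedge w$ act by
$$z\mapsto b(w,z)u-b(u,z)w.$$
The derived algebra of $\mathfrak{sp}(M)$ lies in $\Lambda^2M$. Its second derived algebra lies in the 14-dimensional kernel of $b:\Lambda^2M\to k$. Since $\mathfrak g$ is simple of dimension 14, it equals this kernel.

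So vectors spanning a subspace $U$ have common stabilizer $\mathfrak g\cap\Lambda^2(U^\perp)$.

- For two generic vectors, this contains the projection $e_1\wedge f_1+e_2\wedge f_2$ onto $U^\perp$, which is toral. So $M^2$ has (T).
- For three vectors, it has dimension at least 2. So $M^3$ is exceptional.
- For four generic vectors, $U^\perp$ is a hyperbolic plane and the stabilizer is zero.

The octonion algebra $\mathbb O$ has composition factors $M,k,k$. It is generated by three elements, and $\mathfrak g$ acts faithfully on it by derivations. So $\mathbb O^3$ is not exceptional.

### Proof of Theorem B

Part 3 has just been proved. Part 1 follows from Propositions 5 and 6, the preceding subsection, and Lemmas 1(2) and 3.

Let $p$ be special. If the nontrivial factors of $V$ are two copies of $M$, then $V^{ss}$ has (T) by Proposition 6. By Lemma 4, a generic vector of $M$ is killed by a conjugate of $h_\beta$ with $\beta$ short. This is a noncentral toral element of $\mathfrak n$. So $V^{ss}$ has (T) in the second listed case too. In both cases Lemma 3 applies.

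Conversely, let $V$ be exceptional; we may assume it is semisimple. By (F1) and (F5), each factor is $M$ or is killed by $\mathfrak n$. By Proposition 6, $M$ occurs at most twice.

It remains to exclude $M^2\oplus L$, where $L$ is nontrivial, simple and killed by $\mathfrak n$. By (F5) and Lemma 4, some vector of $L$ has stabilizer inside $\mathfrak t+\mathfrak n$. Together with a generic vector of $M_0$, it has stabilizer inside $\mathfrak t$. Apply Lemma 1(3) to the second copy of $M$. ∎

With the indices in (F4), Theorem B gives Theorems A and C for the exceptional types.

## 5. Proof of Theorem A for the classical types

By Lemma 1 and Proposition 5, it suffices to prove the following:

> *A direct sum $V$ of small modules with $j(V)>2h^\vee$ is not exceptional.*

Throughout, $y\ne0$ satisfies $y^{[p]}=0$, and we abbreviate $\operatorname{rk}(y,W)$ to $\operatorname{rk}W$. A module and its dual have the same rank. Call $W$ **balanced** if, for all such $y$,
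$$\operatorname{rk}W\ge\frac{j(W)}{2h^\vee}\dim y^G .$$
Sums of balanced modules are balanced. If $V$ is balanced, Lemma 2 finishes the proof.

### 5.1. Partitions

Let $y$ act on an $n$-dimensional space $E$ with Jordan type $\lambda$, and let $\lambda^*$ be the dual partition. We omit parts equal to 1 from the notation, and write $J_a$ for a block of size $a$. Put
$$r=\operatorname{rk}E,\qquad m=\sum_i\lfloor\lambda_i/2\rfloor,\qquad \delta=n^2-\sum_i(\lambda_i^*)^2 .$$
Since $\lambda_1^*=n-r$, we have $(n-r)^2+r\le\sum(\lambda_i^*)^2\le n(n-r)$. With Cauchy–Schwarz, this gives
$$1\le m\le r,\qquad nr\le\delta\le(2n-2)r,\qquad \delta\le(1-1/\lambda_1)n^2.\tag{1}$$

On $J_a\otimes J_b=k[s,t]/(s^a,t^b)$, the element $y$ acts as $s+t$. So its corank is $\min(a,b)$. For $a=b$, the flip acts on the cokernel $k[t]/(t^a)$ by $t\mapsto-t$. For odd $p$, the coranks on $\Lambda^2J_a$ and $S^2J_a$ are therefore $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$. Hence
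$$\operatorname{rk}\Lambda^2E=\delta/2-m,\qquad \operatorname{rk}S^2E=\delta/2+m.\tag{2}$$
The first formula also holds for $p=2$, where all blocks have size at most 2.

The dimension of the orbit of $y$ is $\delta$ in $\mathfrak{sl}_n$. For odd $p$, it is $\delta/2+m$ in $\mathfrak{sp}_n$ and $\delta/2-m$ in $\mathfrak{so}_n$. In these cases, orbit closures under $SL_n$, $Sp_n$ and $O_n$ follow the dominance order [H, J]. The rank on a module cannot increase on passing to an orbit in the closure.

### 5.2. The group $SL_n$

By (1), $E$ is balanced. So is $\Lambda^2E$, because $m\le\delta/n$.

**Lemma 7.** *We have $\operatorname{rk}\Lambda^3E\ge\delta/2$ for $n=6$, $\operatorname{rk}\Lambda^3E>9\delta/14$ for $n=7$, and $\operatorname{rk}\Lambda^3E>\delta-2r\ge3\delta/4$ for $n=8$.*

*Proof.* If $E=F\oplus k^s$ with $y$ zero on $k^s$, then
$$\operatorname{rk}\Lambda^3E=\operatorname{rk}\Lambda^3F+s\operatorname{rk}\Lambda^2F+\tbinom s2\operatorname{rk}F.$$
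In each row below, $\lambda$ dominates the Jordan type of $F\oplus k^s$. The fourth column is the resulting lower bound for $\operatorname{rk}\Lambda^3E$ when $n=6,7,8$. The last column gives the maximum over the row of $\delta$ for $n=6$, of $\delta$ for $n=7$, and of $\delta-2r$ for $n=8$.

| $\lambda$ | $F$ | ranks on $\Lambda^3F,\Lambda^2F,F$ | lower bounds | maxima |
|---|---|---|---|---|
| $(2)$ | $(2)$ | 0, 0, 1 | 6, 10, 15 | 10, 12, 12 |
| $(2^2)$ | $(2^2)$ | 2, 2, 2 | 8, 14, 22 | 16, 20, 20 |
| $(2^3),(2^4)$ | $(2^3)$ | $\ge10$, 6, 3 | 10, 16, 25 | 18, 24, 24 |
| $(3),(3,2)$; $(3^2)$ if $n=6$ | $(3)$ | 0, 2, 2 | 12, 20, 30 | 24, 28, 28 |
| others with $\lambda_1=3$ | $(3,2^2)$ | 22, 12, 4 | –, 22, 34 | –, 32, 32 |
| $\lambda_1=4$ | $(4)$ | 3, 4, 3 | 14, 24, 37 | 26, 36, 36 |
| $\lambda_1\ge5$ | $(5)$ | 8, 8, 4 | 16, 28, 44 | 30, 42, 42 |

The third column follows from (2) and duality, except for two entries. For $(2^3)$, use $\Lambda^3F=J_2^{\otimes3}\oplus J_2^{\oplus6}$. For $(3,2^2)$, put $F'=J_2\oplus J_2$ and use
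$$\Lambda^3F=k\oplus\bigl(J_3\otimes(F'\oplus\Lambda^2F')\bigr)\oplus\Lambda^3F',$$
which has rank $2\cdot10+2$. Comparing the last two columns proves the lemma. ∎

We do not distinguish modules from their duals in the rest of this subsection. If $V$ is not balanced, then $V=L\oplus W$, where $L=S^2E$, or $L=\Lambda^3E$ with $n=7,8$. In each case $\operatorname{rk}L>\delta/2$.

If $W$ contains $S^2E$ or $\Lambda^3E$, then $\operatorname{rk}V>\delta$. Otherwise $W$ is a sum of copies of $E$ and $\Lambda^2E$, and there are three cases.

- **$L=S^2E$.** Here $j(W)\ge n-1$. If $W$ contains $\Lambda^2E$, it has a further summand, and (2) gives $\operatorname{rk}V>\delta$. If not, $\operatorname{rk}W\ge(n-1)r\ge\delta/2$.
- **$L=\Lambda^3E$, $n=7$.** Here $j(W)\ge5$, so $\operatorname{rk}W\ge5\delta/14$.
- **$L=\Lambda^3E$, $n=8$.** Here $j(W)\ge2$. Since $\operatorname{rk}\Lambda^2E\ge3r$, we get $\operatorname{rk}W\ge2r$.

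In every case $\operatorname{rk}V>\delta$, and Lemma 2 applies.

### 5.3. The group $Sp_n$, $p$ odd

Here $\dim y^G=\delta/2+m\le nr$, so $E$ is balanced.

Next consider $L(\omega_2)$. Identify $\Lambda^2E$ with the space $\mathcal S$ of self-adjoint operators on $E$, and let $\mathcal S_0$ be its trace-zero part. Then $L(\omega_2)=\mathcal S_0/(\mathcal S_0\cap k1)$. So
$$\operatorname{rk}L(\omega_2)=\delta/2-m-\epsilon\quad\text{with }0\le\epsilon\le2.$$
The inequality defining "balanced" becomes
$$2(\delta-nm)\ge(n+2)\epsilon.\tag{3}$$
By (1), this holds when $\epsilon=0$, and in particular when $p\nmid n$. So let $p\mid n$.

Suppose $y$ has a block of size $a<p$. Then $E$ has a nondegenerate $y$-stable summand of dimension $a$ or $2a$. The projection $\pi$ onto it lies in $\mathcal S$, commutes with $y$, and has nonzero trace. Hence, as a $y$-module,
$$\mathcal S=k\pi\oplus k1\oplus\{s\in\mathcal S_0:\operatorname{tr}(\pi s)=0\},$$
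and $\epsilon=0$.

If instead all blocks have size $p$, then $r=2m$ and $m\ge2$. So $\delta-nm\ge nm\ge n+2$, and (3) holds. Thus $L(\omega_2)$ is balanced.

Finally let $n=6$, so that $\Lambda^3E=L(\omega_3)\oplus E$. The table in Lemma 7 gives the following.

| $\lambda$ | $(2)$ | $(2^2)$ | $(2^3)$ | $(3^2)$ | $(4)$ | $(4,2)$ | $(6)$ |
|---|---|---|---|---|---|---|---|
| $\dim y^G$ | 6 | 10 | 12 | 14 | 14 | 16 | 18 |
| $\operatorname{rk}L(\omega_3)\ge$ | 5 | 6 | 7 | 8 | 11 | 10 | 11 |

So $\operatorname{rk}L(\omega_3)>\frac12\dim y^G$. If $V=L(\omega_3)\oplus W$, then $W$ either contains $L(\omega_3)$ or is balanced with $j(W)\ge4=h^\vee$. In both cases Lemma 2 applies.

### 5.4. The group $Spin_N$, $p$ odd

Write $V=E^a\oplus S$, where $S$ is a sum of (half-)spin modules of total dimension $D$. If $a\ge N-1$, then $E^a$ already has zero generic stabilizer.

Otherwise put $n=N-a$. The stabilizer of $a$ orthonormal vectors is $\mathfrak{so}_n$, and the hypothesis $j(V)>2h^\vee$ reads
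$$D>8(n-2).\tag{4}$$
In particular $S\ne0$, so $N\le14$. If $n=2$, Lemma 1(3) applies.

Let $3\le n\le14$. We verify the hypothesis of Lemma 2 for $H=Spin_n$ acting on $S$. This suffices, since $\mathfrak{so}_n$ has zero centre. First,
$$D\ge\tfrac23(n^2-4).\tag{5}$$
For $n\le10$ this follows from (4). For $n=11,12$ we have $32\mid D$, so $D\ge96$. For $n=13,14$ we have $64\mid D$, so $D\ge128$.

Put $\varphi=(\operatorname{rk}S)/D$. The types $(2^2)$, $(3)$, $(5)$ act on the full spin modules of $\mathfrak{so}_4$, $\mathfrak{so}_3$, $\mathfrak{so}_5$ as $J_2\oplus k^2$, $J_2$, $J_4$ respectively. The restriction of $S$ to a product of orthogonal subalgebras is a multiple of the tensor product of their full spin modules, provided the underlying subspaces all have odd dimension or do not span $E$. Also $J_2^{\otimes3}=(J_3\oplus k)\otimes J_2$ has rank 5. This gives:

| type | $(2^2)$ | $(2^4)$, $N\ge9$ | $(3)$ | $(3^3)$ | $(5)$ |
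|---|---|---|---|---|---|
| $\varphi$ | $1/4$ | $3/8$ | $1/2$ | $5/8$ | $3/4$ |

Let $y\in\mathfrak{so}_n$ have type $\lambda$. Even parts occur with even multiplicity, and $\dim y^H=\delta/2-m$. We show $\dim y^H<\varphi D$, using (1), (4), (5) and dominance.

- If $\lambda=(2^2)$, then $\dim y^H=2n-6<D/4$.
- If $\lambda=(3)$, then $\dim y^H=2n-4<D/2$.
- Let $\lambda_1=2$ and $m\ge4$. For $n=8$, $\dim y^H=12<D/4$. For $n\ge9$, $\dim y^H\le n^2/4-4<3D/8$.
- If $\lambda_1=3$ and $m\ge2$, then $\dim y^H\le n^2/3-2<D/2$.
- Let $\lambda_1=4$, so that $\lambda_2=4$. For $n=8$, $\dim y^H=20<D/2$. For $n\ge9$, $\lambda$ dominates $(3^3)$, and $\dim y^H\le3n^2/8-4<5D/8$.
- If $\lambda_1\ge5$, then $\dim y^H<n^2/2-2\le3D/4$.

**Remark 8.** For $3\le n\le7$, this argument needs only $D\ge8(n-2)$.

### 5.5. The group $Spin_N$, $N=2\ell$, $p=2$

Let $q$ be the quadratic form on $E$, with polar form $b$ and hyperbolic basis $e_i,f_i$. Identify $\mathfrak{so}(E)$ with $\Lambda^2E$, acting as in §4.

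The image of $y$ in $\Lambda^2E$ can be written as $\sum_{i=1}^a u_i\wedge w_i$, where the $u_i,w_i$ form a basis of $U=yE$. Thus $r=2a$. Since $y^2=0$, the form $b$ vanishes on $U$. So $r\le\ell$, and $q|_U$ is the square of a linear form.

The symplectic group of the bivector is transitive on the nonzero linear forms on $U$. So we may assume that $q$ vanishes on all the basis vectors, except that possibly $q(w_1)=1$.

The kernel of $\mathfrak g\to\mathfrak{so}(E)$ is central and toral, so square-zero lifts are unique. By Witt's theorem, up to conjugacy and the graph automorphism, $y$ is therefore one of
$$y_a=\sum_{i=1}^a e_{\varepsilon_{2i-1}+\varepsilon_{2i}},\qquad y_a'=y_a+e_{\varepsilon_1-\varepsilon_2}.$$
Count pairs consisting of $U$ and an element of $\Lambda^2U$. Here $U$ is totally singular for $y_a$, and totally isotropic for $y'_a$. This gives
$$\dim y_a^G\le r(N-r-1),\qquad \dim (y_a')^G\le r(N-r).$$
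So $E$ is balanced, with strict inequality unless $y=y_1'$.

Let $S$ be a half-spin module, with $N\le14$, and put $\varphi=\operatorname{rk}S/\dim S$. To show that $S$ is balanced, we need $\dim y^G\le8(N-2)\varphi$. The roots occurring in $y$ are linearly independent, so the maximal torus degenerates $y$ to any subsum.

The element $y_1'$ has only blocks of size 2 on $S$. So $\varphi\ge\frac12$ for $y_a'$. The inequality $r(N-r)\le4(N-2)$ holds for $r=2,4,6$ and $N\le14$, and is strict for $r=2$.

If $2a<\ell$, then $y_a$ acts on $S$ as a multiple of $(J_2\oplus k^2)^{\otimes a}$, so $\varphi=\frac12(1-2^{-a})$. If $2a=\ell$, use the value for $y_{a-1}$ as a lower bound. The required inequalities are:

- for $a=1$: $2(N-3)\le2(N-2)$;
- for $a=2$: $12\le12$ when $N=8$, and $4(N-5)\le3(N-2)$ when $10\le N\le14$;
- for $a=3$: $30\le30$ when $N=12$, and $42\le42$ when $N=14$.

All of them hold, so $S$ is balanced. This completes the proof of Theorem A. ∎

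## 6. Proof of Theorem C

The exceptional types were treated in §4. The modules $\mathfrak g/\mathfrak z$ and the sporadic modules satisfy the stated bounds. So let $V$ be an exceptional direct sum of small modules for a classical group.

**Type $SL_n$, $n\ge5$.** The claimed maximum is $n(2n-3)$.

Any $n-1$ vectors and $n-2$ covectors are killed by a nilpotent matrix of rank one. So $E^{n-1}\oplus(E^*)^{n-2}$ attains the bound. The modules $E^n$, $(E^*)^n$ and $E^{n-1}\oplus(E^*)^{n-1}$ have zero generic stabilizer. So the bound holds for sums of copies of $E$ and $E^*$.

In general, §5.2 gives $\operatorname{rk}L\ge w(L)\delta$ with $w$ as below. Put $\eta(L)=n(2n-2)w(L)-\dim L$.

| $L$ or $L^*$ | $E$ | $\Lambda^2E$ | $S^2E$ | $\Lambda^3E$, $n=6,7,8$ |
|---|---|---|---|---|
| $w$ | $\frac1{2n-2}$ | $\frac{n-2}{2n}$ | $\frac12$ | $\frac12,\frac12,\frac34$ |
| $\eta$ | $0$ | $\frac{(n-1)(n-4)}2$ | $\frac{n(n-3)}2$ | $10,7,28$ |

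By Lemma 2, $\sum w(L)\le1$, where the sum runs over the summands of $V$. Hence
$$\dim V\le n(2n-2)-\sum\eta(L).$$
We are done if some $\eta(L)\ge n$. The only remaining case has $n=5$ or $6$, with $\Lambda^2E$ occurring and all summands equal to $E$ or $\Lambda^2E$, up to duals. For $n=5$, $\dim V$ is a multiple of 5 and at most 38, so at most 35. For $n=6$, it is a multiple of 3 and at most 55, so at most 54.

**Type $Sp_n$, $n\ge6$.** The module $E^a$ is exceptional exactly when $a\le n-1$. This gives the value $n(n-1)$.

By Lemma 4, some vector of $L(\omega_2)$ has stabilizer $\mathfrak{sl}_2^{\,n/2}$. So $L(\omega_2)\oplus E^2$ is not exceptional. If $V$ contains $L(\omega_2)$, Theorem A now shows that either $V\subseteq L(\omega_2)\oplus E$, or $n=6$ and $V=L(\omega_2)^2$. Both satisfy the bound.

For $n=6$, the module $L(\omega_3)\oplus E^3$ satisfies the hypothesis of Lemma 2, because $\dim y^G\le6r$. So $\dim V\le26$ if $L(\omega_3)$ occurs.

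**Type $Spin_N$, $p$ odd.** The module $E^{N-2}$ is exceptional. For $N\ge8$, each small module has $\dim L\le\frac N2j(L)$. So Theorem A gives $\dim V\le N(N-2)$. For $N=7$, if a spin module occurs, Remark 8 shows that $V$ has at most four summands. Then $\dim V\le32<35$.

**Type $Spin_N$, $N=2\ell$, $p=2$.** The orthogonal complement of any $N-3$ vectors contains independent $u,w$ with $b(u,w)=0$. The nilpotent lift of $u\wedge w$ kills the given vectors. So $E^{N-3}$ is exceptional.

The index $j(V)$ is even, and $\dim V\le\frac N2j(V)$. So $\dim V\le N(N-3)$ unless $j(V)=2N-4$. Suppose this equality holds. For $N=8$, we may assume by triality that $E$ occurs.

- If only half-spin modules occur, then $N\ge10$ and $\dim V=8(N-2)\le N(N-3)$.
- If both $E$ and a half-spin module occur, the strict inequalities noted in §5.5 verify the hypothesis of Lemma 2. So $V$ is not exceptional.
- If $V=E^{N-2}$, take the vectors $e_i,f_i$ with $i<\ell$. Their stabilizer lies in $\mathfrak t$ and is killed by $\varepsilon_1,\dots,\varepsilon_{\ell-1}$. It is also killed by $\sum\varepsilon_i=2\omega_\ell$. So it is central, and $V$ is not exceptional. ∎

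## 7. Proof of Theorem D

Let $p\ge7$, and let $\mathcal E=G\cdot e_\theta$. This is an irreducible variety that spans $\mathfrak g$.

**Step 1: a simple exceptional module $L$ is restricted.** There is $\chi\in\mathfrak g^*$ such that $x^p-x^{[p]}$ acts on $L$ as $\chi(x)^p$. Suppose $\chi\ne0$.

We first use the standard tangent argument due to Vinberg. Choose $v$ with $\dim\mathfrak gv$ maximal, and a noncentral $x\in\mathfrak g_v$. Let $x_1v,\dots,x_sv$ be a basis of $\mathfrak gv$. If $xw\notin\mathfrak gv$ for some $w$, then the vectors $x_i(v+tw)$ and $x(v+tw)=t\,xw$ are independent for generic $t$. This contradicts maximality. So
$$\operatorname{rk}(x,L)\le\dim\mathfrak g-1.$$

For $e\in\mathcal E$ we have $(\operatorname{ad}e)^2\mathfrak g=ke$. The elements killed by $(\operatorname{ad}e)^2$ for all $e\in\mathcal E$ form a proper $G$-stable subspace, which is central by (F1). So for generic $e\in\mathcal E$, we have both $\chi(e)\ne0$ and
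$$e^2x-2exe+xe^2=\gamma e\quad\text{on }L,\qquad\gamma\ne0.$$
Since $e^p=\chi(e)^p$, the operator $e$ is invertible. Therefore
$$\dim L\le3(\dim\mathfrak g-1).\tag{6}$$

Choose the torus and positive roots so that $e=e_\theta$. The roots $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$ form $h^\vee-2$ pairs $\{\beta_i,\theta-\beta_i\}$. Put $q_i=e_{\beta_i}$. Let $\partial_i$ be the multiple of $e^{-1}e_{\theta-\beta_i}$ with $[\partial_i,q_i]=1$.

The operator $h'=h_\theta-\sum q_i\partial_i$ commutes with all the $q_i$ and $\partial_i$, and $[h',e]=2e$. Adding $q_0=e$ and $\partial_0=(2e)^{-1}h'$ makes $L$ a module over the Weyl algebra on $h^\vee-1$ pairs of generators. The simple modules of that algebra have dimension $p^{h^\vee-1}$. So $\dim L\ge7^{h^\vee-1}$.

This contradicts (6). Indeed $\dim\mathfrak g=3$ if $h^\vee=2$, and $\dim\mathfrak g\le10$ if $h^\vee=3$. In general $\dim\mathfrak g\le2(h^\vee)^2$, and $7^{h^\vee-1}>6(h^\vee)^2$ for $h^\vee\ge4$.

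**Step 2: any exceptional module $V$ is restricted.** By Step 1, (F3) and (F4), each composition factor of $V$ is trivial, small or $\mathfrak g/\mathfrak z$.

Let $(e,h)$ be conjugate to $(e_\theta,h_\theta)$. Then the eigenvalues of $h$ on $V$ lie in $\{0,\pm1,\pm2\}$, a proper subset of $\mathbb F_p$. The operator $e$ shifts the generalized eigenspaces of $h$ by 2, so $e^p=0=e^{[p]}$ on $V$.

The map $x\mapsto x^p-x^{[p]}$ is $p$-semilinear, and $\mathcal E$ spans $\mathfrak g$. Hence $V$ is restricted. ∎
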